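\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Online Updating Tests of the Proportional Hazards Assumption with Any Number of Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When survival data arrive in blocks, the proportional hazards (PH) assumption of the Cox model can be tested without keeping earlier records. The online updating statistic of Xue, Wang, Yan and Schifano has a chi-squared limit theorem for $K=O(n^\gamma)$ blocks of size $n\to\infty$, with $\gamma<1/3$. We derive its limit law for every polynomial growth rate of $K$. The chi-squared limit requires two covariance identities. Given these, it holds for all $K=o(n)$, and this range is sharp: beyond it a true model can be rejected with probability tending to one. We then modify the statistic, keeping the same order of storage, so that no restriction on $K$ remains. For $N$ identically distributed subjects divided into blocks of arbitrary sizes, the modified statistic is asymptotically chi-squared if and only if $N-K\to\infty$, so blocks of two subjects suffice. It is asymptotically equivalent to the full data statistic if and only if $K=o(N)$. The chi-squared limit also holds when baseline hazards, covariate distributions and censoring change along the stream, under a growth condition on the total information.
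\end{abstract}

\section{Introduction}\label{sec:intro}

Time-to-event records in registries and claims databases accumulate continually, and it is often impractical to keep all of them at hand. Online updating methods \citep{lin2011,schifano2016} carry only a few summaries from one block of data to the next. The number of blocks is then decided by the data source. A registry that reports fifty cases a day has, after one year, many more blocks than subjects per block.

For the Cox model \citep{cox1972}, \citet{xue2020} proposed an online version of the proportional hazards (PH) test of \citet{grambsch1994}. Suppose that there are $p$ covariates and $K$ blocks of $n$ subjects. Their Theorem~3.1 states that, under five regularity conditions, the statistic is asymptotically $\chi^2_p$ at every accumulation point if $n\to\infty$ and $K=O(n^\gamma)$ with $\gamma<\min\{1-2\alpha,4\alpha-1\}$. Whatever the constant $\alpha$, this requires $\gamma<1/3$, and so $K=o(N^{1/4})$ for the total sample size $N$.

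Later work on streaming Cox regression has concentrated on estimation. Examples are \citet{wu2021}, the efficient hybrid likelihood estimator of \citet{sheng2024}, and an efficient renewable sieve estimator \citep{colsa2026}. \citet{tarkhan2020} and \citet{zeng2024} studied partial likelihoods formed within small batches, and the latter showed that their information approaches the full information as the batch size grows. For other regression models, \citet{gao2026} removed constraints on the number of batches for a renewable lasso, and \citet{ham2026} developed online tests of linear hypotheses. We know of no extension of the range of $K$ for the PH test.

In this article we determine that range and then remove the restriction. For the original statistic the sharp range is $K=o(n)$, that is, $K=o(N^{1/2})$. A threshold of this order is familiar for averaged M-estimators \citep{rosenblatt2016}. Here it would arise even if the regression coefficients were known, because centering the time transformation within a block creates a bias. Our modified statistic replaces the centering by a single projection of the accumulated score. It is valid for all block sizes, including blocks with no events or with singular information, and it reproduces the full data statistic exactly in the range $K=o(N)$.

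The construction uses two known ideas. One is to accumulate linearized scores, as in \citet{schifano2016} and \citet{luo2020}. The other is the damped Newton update of online learning \citep{hazan2007,zhang2025}. We show that with a blockwise form of this update the total linearization error is logarithmic for every partition of the stream. We also show that the observed information concentrates without any stability assumption on the risk sets.

Section~\ref{sec:cox} sets out the model and the full data statistic. Section~\ref{sec:online} defines the online statistics and states the results. Section~\ref{sec:ex} gives two examples, and Section~\ref{sec:disc} is a discussion. Proofs are in Appendix~\ref{app}.

\section{Cox Proportional Hazards Model}\label{sec:cox}

\subsection{Notation and Preliminaries}

Follow-up ends at a finite time $\tau$. Subject $i$ has observed time $T_i\le\tau$, event indicator $\delta_i$ and covariates $X_i(t)\in\mathbb R^p$. Put $N_i(t)=\delta_i1(T_i\le t)$ and $Y_i(t)=1(T_i\ge t)$. The PH model with independent censoring and cumulative baseline hazard $\Lambda$ says that
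\begin{equation}\label{eq:model}
M_i(t)=N_i(t)-\int_0^tY_i(s)\exp\{X_i(s)^\top\beta_0\}\,d\Lambda(s)
\end{equation}
is a martingale in the subject's own filtration, for which $X_i$ and $Y_i$ are predictable.

In a given dataset, give subject $i$ at time $t$ the weight
\[
\omega_i(\beta,t)=\frac{Y_i(t)\exp\{X_i(t)^\top\beta\}}{\sum_jY_j(t)\exp\{X_j(t)^\top\beta\}},\qquad 0/0=0.
\]
Let $\bar X(\beta,t)$ and $V(\beta,t)$ be the weighted mean and covariance of the covariates. Write $t_1<\dots<t_d$ for the event times and $i_\ell$ for the subject who fails at $t_\ell$. The Schoenfeld residuals are $r_\ell(\beta)=X_{i_\ell}(t_\ell)-\bar X(\beta,t_\ell)$, and we put $V_\ell(\beta)=V(\beta,t_\ell)$. The log partial likelihood $pl(\beta)=\sum_\ell\log\omega_{i_\ell}(\beta,t_\ell)$ has score $U(\beta)=\sum_\ell r_\ell(\beta)$ and observed information $\I(\beta)=\sum_\ell V_\ell(\beta)$.

\subsection{Test Statistic for the Pooled Data}

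The alternative of \citet{grambsch1994} replaces $\beta_0$ by $\beta_0+G(t)\theta$, where $G(t)$ is a known diagonal $p\times p$ matrix. Define the $2p\times p$ matrices $\Gamma(t)=(\Id,G(t))^\top$ and $L=(\Id,0)^\top$, and write $G_\ell=G(t_\ell)$ and $\Gamma_\ell=\Gamma(t_\ell)$. The score and information for $(\beta,\theta)$ at $\theta=0$ are
\[
W(\beta)=\sum_\ell\Gamma_\ell r_\ell(\beta),\qquad
J(\beta)=\sum_\ell\Gamma_\ell V_\ell(\beta)\Gamma_\ell^\top ,
\]
and $\partial W/\partial\beta^\top=-JL$. For a vector $s$ and a positive definite matrix $A$, both partitioned into halves, put
\begin{align*}
\Psi(s,A)&=s^\top A^{-1}s-s_1^\top A_{11}^{-1}s_1\\
&=(s_2-A_{21}A_{11}^{-1}s_1)^\top(A_{22}-A_{21}A_{11}^{-1}A_{12})^{-1}(s_2-A_{21}A_{11}^{-1}s_1).
\end{align*}
Set $\Psi(s,A)=0$ if $A$ is singular. The second form shows that
\begin{equation}\label{eq:inv}
\Psi(s+AL\beta,A)=\Psi(s,A)\qquad\text{for all }\beta\in\mathbb R^p.
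\end{equation}
The Grambsch--Therneau statistic is $\Psi\{W(\hat\beta),J(\hat\beta)\}$, where $\hat\beta$ maximizes $pl$. We denote it by $T_{1:K}(G)$ when it is computed from blocks $1,\dots,K$ pooled into one dataset.

\section{Online Updated Tests}\label{sec:online}

The blocks have nonrandom sizes $n_1,\dots,n_K\ge1$, with sum $N$. A subscript $k$ on $d$, $pl$, $U$, $\I$, $W$, $J$ or $\hat\beta$ means that the quantity is computed from block $k$ alone.

\subsection{Block-Centered Version}

Let $\bar G_k$ be the average of the $G_\ell$ over the $d_k$ events in block $k$. With sums over those events, put
\[
Q^{(k)}(\beta)=\sum_\ell(G_\ell-\bar G_k)r_\ell(\beta),\qquad
H^{(k)}(\beta)=\frac1{d_k}\sum_\ell(G_\ell-\bar G_k)\I_k(\beta)(G_\ell-\bar G_k).
\]
The statistic of \citet{xue2020} is
\[
T_K(G)=Q_K^\top H_K^{-1}Q_K,\qquad
Q_K=\sum_{k\le K}Q^{(k)}(\tilde\beta_k),\qquad H_K=\sum_{k\le K}H^{(k)}(\tilde\beta_k),
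\]
where
\begin{equation}\label{eq:tilde}
\tilde\beta_k=\Big\{\sum_{j\le k}\I_j(\beta_j^\dagger)\Big\}^{-1}\sum_{j\le k}\big\{\I_j(\beta_j^\dagger)\beta_j^\dagger+U_j(\beta_j^\dagger)\big\}.
\end{equation}
The choice $\beta_j^\dagger=\hat\beta_j$ gives their cumulative estimating equation (CEE) estimator, which they use within windows. For the cumulative test they use the cumulatively updated estimating equation (CUEE) estimator. It takes $\beta_j^\dagger=\check\beta_j$, where
\begin{equation}\label{eq:check}
\check\beta_k=\Big\{\sum_{j<k}\I_j(\check\beta_j)+\I_k(\hat\beta_k)\Big\}^{-1}
\Big\{\sum_{j<k}\I_j(\check\beta_j)\check\beta_j+\I_k(\hat\beta_k)\hat\beta_k\Big\}.
\end{equation}
When one of these quantities does not exist, $T_K(G)$ may be defined arbitrarily.

\subsection{Projected Version}

We do not center $G$ or average the matrices $V_\ell$. Given evaluation points $\beta_k^\circ$, we start from $s_0=0$ and $A_0=0$ and update
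\begin{equation}\label{eq:update}
s_k=s_{k-1}+W_k(\beta_k^\circ)+J_k(\beta_k^\circ)L\beta_k^\circ,\qquad
A_k=A_{k-1}+J_k(\beta_k^\circ).
\end{equation}
The cumulative statistic and the statistic for a window of the last $w\le K$ blocks are
\[
T_K^*(G)=\Psi(s_K,A_K),\qquad T_K^{*w}(G)=\Psi(s_K-s_{K-w},\,A_K-A_{K-w}).
\]
The vector $s_K-A_KL\beta$ is a linear approximation to $\sum_kW_k(\beta)$. By \eqref{eq:inv}, the statistic is the same as if this approximation were evaluated at the unknown $\beta_0$.

\subsection{Choice of the Evaluation Points}

Like \citet{xue2020}, we take the parameter space to be compact. Let $\B$ be a known compact convex set containing $\beta_0$. Let $\rho_k=2\,\mathrm{diam}(\B)\max|X_i(t_\ell)|$, where the maximum is over the events of block $k$ and the subjects then at risk; put $\rho_k=0$ if there are no events. Starting from any fixed $\beta_0^\circ\in\B$ and $P_0=\Id$, define
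\begin{equation}\label{eq:pilot}
\begin{split}
\beta_k^\circ&=\argmax_{\beta\in\B}\Big\{pl_k(\beta)-\tfrac12(\beta-\beta_{k-1}^\circ)^\top P_{k-1}(\beta-\beta_{k-1}^\circ)\Big\},\\
P_k&=P_{k-1}+\I_k(\beta_k^\circ)/(1+\rho_k).
\end{split}
\end{equation}
The objective is strictly concave, so $\beta_k^\circ$ always exists and is unique. This is the renewable update of \citet{luo2020} with a constraint and a damping factor. A factor of the same form is used by \citet{zhang2025} for generalized linear bandits. Each block requires one penalized Cox fit, and the cumulative test stores only the $O(p^2)$ numbers in $(s_k,A_k,\beta_k^\circ,P_k)$.

\subsection{Asymptotic Results}

We use the following conditions.
\begin{description}
\item[A1.] The subjects are independent and satisfy \eqref{eq:model} with a common $\beta_0$. The baseline $\Lambda$ is continuous and finite on $[0,\tau]$ and may depend on the block. The covariates are uniformly bounded, and $G$ is nonrandom, measurable and bounded.
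\item[A2.] The subjects have one fixed distribution and one baseline $\Lambda$, with $P(T\ge\tau)>0$. The matrix $\J_0$ defined below is positive definite.
\end{description}
For identically distributed subjects, let $E_t$ denote expectation weighted in proportion to $Y(t)\exp\{X(t)^\top\beta_0\}$. Let $\bar x(t)$ and $v(t)$ be the mean and covariance of $X(t)$ under $E_t$. Put
\[
dF=E\{Ye^{X^\top\beta_0}\}\,d\Lambda,\qquad \nu=\int dF=P(\delta=1),\qquad \mu=\frac1\nu\int G\,dF,\qquad G_0=G-\mu ,
\]
where integrals are over $[0,\tau]$. Define
\begin{gather*}
\J_0=\int\Gamma v\Gamma^\top dF,\qquad \I_0=\int v\,dF,\qquad D=\int G_0v\,dF,\\
\Sigma=\int G_0vG_0\,dF,\qquad \bar\Sigma=\frac1\nu\int G_0\I_0G_0\,dF .
\end{gather*}
Condition A2 makes $\I_0$, $\Sigma$ and $\bar\Sigma$ positive definite. The bias of $Q_K$ is described by
\begin{align*}
b&=-E\Big\{G_0(T)\int(X-\bar x)\,dM\ \Big|\ \delta=1\Big\},\\
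\kappa(\Xi)&=\int E_t\big\{(X-\bar x)(X-\bar x)^\top\Xi\,(X-\bar x)\big\}\,dF,
\end{align*}
where $\Xi$ is a $p\times p$ matrix. We write $\Rightarrow$ for convergence in distribution.

\begin{thm}\label{thm:orig}
Assume A1 and A2. Let $n_k=n\to\infty$ and $K=O(n^\gamma)$ for some $\gamma<\infty$. Suppose that $K$ is constant or tends to infinity, and that $K/n\to a\in[0,\infty]$. Put $\eta=\lim K^{-1}\sum_{k\le K}1/k$. Let
\[
Z\sim N(0,\ \Sigma-\eta D\I_0^{-1}D^\top),\qquad \zeta\sim N\{0,\ (\pi^2/3-3)\I_0^{-1}\}
\]
be independent. Let $\Delta=b-\frac12D\I_0^{-1}\kappa(\Xi)$, with $\Xi=\zeta\zeta^\top$ for the CUEE estimator and $\Xi=\I_0^{-1}$ for the CEE estimator. Then
\begin{align*}
T_K(G)&\Rightarrow(Z+\sqrt a\,\Delta)^\top\bar\Sigma^{-1}(Z+\sqrt a\,\Delta)&&\text{if }a<\infty,\\
(n/K)\,T_K(G)&\Rightarrow\Delta^\top\bar\Sigma^{-1}\Delta&&\text{if }a=\infty.
\end{align*}
\end{thm}

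The vector $\zeta$ appears because recursion \eqref{eq:check} never forgets the first blocks: block $j$ keeps the weight $1/\{j(j+1)\}$. When $K\to\infty$ we have $\eta=0$, and the estimation of $\beta_0$ does not affect the variance. This cancellation is of the kind known from recursive forecast evaluation \citep{west1996}.

\begin{cor}\label{cor:sharp}
Assume A1 and A2, let $n_k=n\to\infty$, and use either estimator.
\begin{enumerate}
\item[(a)] $T_k(G)\Rightarrow\chi^2_p$ for both $k=1$ and $k=2$ if and only if
\begin{equation}\label{eq:ident}
D=0\quad\text{and}\quad\Sigma=\bar\Sigma .
\end{equation}
\item[(b)] If \eqref{eq:ident} holds and $K=o(n)$, then
$\max_{k\le K}\sup_x|P\{T_k(G)\le x\}-P(\chi^2_p\le x)|\to0$.
\item[(c)] Suppose that \eqref{eq:ident} holds and $b\neq0$. If $K/n\to a\in(0,\infty)$, the limit of $T_K(G)$ is noncentral $\chi^2_p$ with noncentrality $a\,b^\top\Sigma^{-1}b>0$. If $K/n\to\infty$ and $K=O(n^\gamma)$ for some $\gamma$, then $T_K(G)\to\infty$ in probability.
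\end{enumerate}
\end{cor}

The identities \eqref{eq:ident} hold when $v(t)$ is constant, which is the population form of the approximation behind $H^{(k)}$. The conditions of \citet{xue2020} are stated in a separate web appendix, and we do not use them. Parts (a) and (b) show that, in any model satisfying A1 and A2 for which their conclusion holds, it holds for all $K=o(n)$. Section~\ref{sec:ex1} gives a model to which (c) applies.

The projected statistic needs neither \eqref{eq:ident} nor a bound on $K$, and it does not need A2.

\begin{thm}\label{thm:gen}
Consider any sequence of streams satisfying A1, with $p$, $\B$ and the bounds in A1 fixed. The number and sizes of the blocks, the window width $w\le K$, the baselines and the distributions of the subjects are arbitrary. Let $\underline\lambda$ be the smallest eigenvalue of $\J=\sum_{K-w<k\le K}EJ_k(\beta_0)$, and let $\bar\lambda=\tr\sum_{k\le K}E\I_k(\beta_0)$. If
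\begin{equation}\label{eq:growth}
\underline\lambda/\log^2(2+\bar\lambda)\to\infty,
\end{equation}
then $T_K^{*w}(G)\Rightarrow\chi^2_p$. The case $w=K$ is the cumulative statistic $T_K^*(G)$.
\end{thm}

Since $\bar\lambda=O(N)$, it is enough that the information grows faster than $\log^2N$. For identically distributed subjects we obtain necessary and sufficient conditions.

\begin{thm}\label{thm:iid}
Assume A1 and A2, and let $N\to\infty$ with arbitrary block sizes.
\begin{enumerate}
\item[(a)] $T_K^*(G)\Rightarrow\chi^2_p$ if and only if $N-K\to\infty$.
\item[(b)] $T_K^*(G)-T_{1:K}(G)\to0$ in probability if and only if $K/N\to0$.
\end{enumerate}
\end{thm}

The condition in (a) says only that the number of subjects who are not alone in their block diverges. Convergence in probability is preserved under contiguity. Hence, when $K/N\to0$, the online and pooled tests have the same limiting power against contiguous alternatives.

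The condition in (b) can be arranged for any arrival pattern, including one subject at a time. Fix a nondecreasing function $m$ that tends to infinity, as slowly as desired. Hold new records until their number reaches $m(\text{current sample size})$, and then process them as one block. Process any records left at the end as a last block. Then $K\le N_0+N/m(N_0)+1$ for every fixed $N_0$, so $K/N\to0$. Fewer than $m(N)$ records are kept between arrivals.

The Kaplan--Meier (KM) transformation is random, so A1 excludes it. The ranges $K=o(n)$ and $K=o(N)$ nevertheless carry over.

\begin{prop}\label{prop:km}
In each block, and in the pooled data, replace $G(t)$ by $\{1-\hat S(t-)\}\Id$, where $\hat S$ is the KM curve of that dataset. Suppose that A1 and A2 hold with
$G(t)=[1-\exp\{-\int_0^tdF(s)/P(T\ge s)\}]\Id$.
Then the case $a=0$ of Theorem~\ref{thm:orig} and the sufficiency of $K/N\to0$ in Theorem~\ref{thm:iid}(b) remain true.
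\end{prop}

\section{Examples}\label{sec:ex}

Both examples have one time-fixed binary covariate, $\Lambda(t)=t$ and $G=g$.

\subsection{Size with Many Blocks}\label{sec:ex1}

Let $P(X=1)=1/3$ and $\beta_0=\log2$. Subjects with $X=0$ are censored at unit rate, and everyone still at risk is censored at $\tau$. Both groups leave the risk set at rate 2. Therefore $\bar x=1/2$ and $v=1/4$ at all times, and \eqref{eq:ident} holds.

Here $\int(X-\bar x)\,dM=(X-\frac12)(\delta-2^XT)$. Given an event at time $t$, the two values of $X$ are equally likely, so this variable has conditional mean $-t/4$. Thus
\[
b=\tfrac14\Cov\{g(T),T\mid\delta=1\},
\]
which is positive for every bounded, strictly increasing $g$. For $g(t)=t$, the noncentrality in Corollary~\ref{cor:sharp}(c) is $a\Var(T\mid\delta=1)/(4\nu)$. With $K=n^2$, for instance, $T_K(G)$ rejects this correct model with probability tending to one, while $T_K^*(G)$ is equivalent to the pooled statistic.

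\subsection{Size with a Changing Risk Set Variance}

The effects of averaging the $V_\ell$ in a single dataset have been examined by \citet{winnett2001} and \citet{metzger2023}. Theorem~\ref{thm:orig} shows that the effect on the online test can be arbitrarily large. Let $P(X=1)=1/2$, $\beta_0=0$ and $\tau=1$. Censor the subjects with $X=1$ at time $\epsilon$, and take $g(t)=1(t\le\epsilon/2)$. Then $v=1/4$ up to time $\epsilon$ and $v=0$ afterwards. As $\epsilon\to0$, we have $\Sigma-D^2/\I_0\sim\epsilon/16$ and $\bar\Sigma=O(\epsilon^2)$. For small fixed $\epsilon$, the limiting size of the test based on $T_K(G)$ is therefore close to one, even with $K$ fixed. Theorem~\ref{thm:iid} applies to $T_K^*(G)$ for every $\epsilon\in(0,1)$.

\section{Discussion}\label{sec:disc}

For the block-centered statistic, the range of the chi-squared limit extends from $K=O(n^\gamma)$ with $\gamma<1/3$ to $K=o(n)$, and in general no further. For the projected statistic, the number of blocks affects efficiency but not validity. Lemma~\ref{lem:iid} shows that each block loses an amount of information comparable to that of one subject, whatever its size. This is why $K=o(N)$ is the exact condition for matching the pooled test.

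Some questions remain. For identically distributed subjects, condition \eqref{eq:growth} with $w=K$ is also necessary. For heterogeneous streams, we have not determined whether it can be weakened to $\underline\lambda\to\infty$. We have assumed bounded covariates, a bounded transformation and untied event times, so $g(t)=\log t$ is not covered when events can occur arbitrarily early. The results are asymptotic and concern one test at a given accumulation point. Finally, \citet{xue2020} found that their statistic also detects changes in $\beta$ between blocks. We make no claim about the power of $T_K^*(G)$ against such changes.

\appendix
\section{Proofs}\label{app}

An omitted argument $\beta$ means $\beta_0$. We write $|e|_P^2=e^\top Pe$, $x^{\otimes2}=xx^\top$, and $\|\cdot\|_q$ for the $L^q$ norm. The symbol $\preceq$ denotes the positive semidefinite order. Positive constants $c$ and $C$ never depend on the number or sizes of the blocks.

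Within a block, let $\cG_\ell$ be the history strictly before $t_\ell$, together with $t_\ell$ and all earlier blocks. It determines the risk set at $t_\ell$ and its covariates. Given $\cG_\ell$, the subject who fails is $i$ with probability $\omega_{\ell i}=\omega_i(\beta_0,t_\ell)$ \citep[Chapter~II]{bremaud1981}. Set all terms with $d_k<\ell\le n_k$ equal to zero. The residuals of successive blocks then form a bounded martingale difference sequence, with
\begin{equation}\label{eq:mds}
E(r_\ell\mid\cG_\ell)=0,\qquad E(r_\ell r_\ell^\top\mid\cG_\ell)=V_\ell .
\end{equation}

We use the martingale central limit theorem in the following form, in discrete or continuous time \citep[Chapter~5]{liptser1989}. Suppose that square integrable martingales start at zero, their jumps are bounded by constants tending to zero, and their terminal predictable covariations converge in probability to a constant matrix. Then their terminal values are asymptotically centered normal with that covariance.

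\subsection{Three Lemmas for Arbitrary Blocks}

Only A1 is assumed in this subsection. The first lemma is a self-concordance property of the kind used by \citet{bach2010}.

\begin{lem}\label{lem:taylor}
For $\beta,\beta'\in\B$, $0\le s\le1$ and each event of block $k$,
\begin{equation}\label{eq:tilt}
V_\ell\{\beta+s(\beta'-\beta)\}\succeq \exp(-s\rho_k)V_\ell(\beta).
\end{equation}
With $e=\beta-\beta_0$ and any $u\in\mathbb R^{2p}$,
\begin{align}
|W_k(\beta)+J_k(\beta)Le-W_k|&\le C|e|_{\I_k}^2,\label{eq:t1}\\
|u^\top\{J_k(\beta)-J_k\}u|&\le C|u|\,|u|_{J_k}|e|_{\I_k}.\label{eq:t2}
\end{align}
\end{lem}

\begin{proof}
The move from $\beta$ to $\beta+s(\beta'-\beta)$ multiplies every weight by at least $\exp(-s\rho_k)$. A variance is the minimum, over all centers, of a weighted mean square. This gives \eqref{eq:tilt}. In particular, $V_\ell(\beta)\preceq CV_\ell$ on $\B$.

Now let $\langle\cdot\rangle$ denote the average over the risk set at $t_\ell$ with weights $\omega_i(\beta_0+se,t_\ell)$. Let $y$ and $x$ be the centered versions of $u^\top\Gamma_\ell X$ and $e^\top X$. As a function of $s$, the mean of $u^\top\Gamma_\ell X$ has second derivative $\langle yx^2\rangle$, and its variance has derivative $\langle y^2x\rangle$. Since $|y|\le C|u|$,
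\[
|\langle yx^2\rangle|\le C|u|\,|e|_{V_\ell}^2,\qquad
|\langle y^2x\rangle|\le C|u|\,|\Gamma_\ell^\top u|_{V_\ell}|e|_{V_\ell}.
\]
Taylor's formula and summation over $\ell$ give \eqref{eq:t1}. The same steps and the Cauchy--Schwarz inequality give \eqref{eq:t2}.
\end{proof}

The next proof adapts the log-determinant argument of \citet{lai1982} and \citet{hazan2007}. The additional difficulty is that $\beta_k^\circ$ depends on all of block $k$, which may be of any size.

\begin{lem}\label{lem:pilot}
Let $e_k=\beta_k^\circ-\beta_0$ and $R=\sum_{k\le K}|e_k|^2_{\I_k}$. Then $ER\le C\log(2+\bar\lambda)$.
\end{lem}

\begin{proof}
Write $P_k'=P_k-P_{k-1}$. By \eqref{eq:tilt}, there is a constant $\epsilon>0$ with $2\epsilon\I_k\preceq P_k'\preceq C\I_k$. Since $\int_0^1\exp(-s\rho)\,ds\ge1/(1+\rho)$, it also gives $\int_0^1\I_k(\beta_k^\circ-se_k)\,ds\succeq P_k'$. The optimality condition in \eqref{eq:pilot}, applied in the direction of $\beta_0$, yields
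\[
e_k^\top P_{k-1}(e_k-e_{k-1})\le e_k^\top U_k(\beta_k^\circ)\le e_k^\top U_k-|e_k|^2_{P_k'} .
\]
The left side equals $\frac12\{|e_k|^2_{P_{k-1}}-|e_{k-1}|^2_{P_{k-1}}+|e_k-e_{k-1}|^2_{P_{k-1}}\}$. Hence
\begin{equation}\label{eq:step}
\tfrac12|e_k|^2_{P_k}-\tfrac12|e_{k-1}|^2_{P_{k-1}}+\tfrac\epsilon2|e_k|^2_{\I_k}\le\phi_{n_k}(e_k)\le\Phi_{n_k},
\end{equation}
where, with sums over the events of block $k$,
\[
\phi_\ell(e)=\sum_{j\le\ell}\big(e^\top r_j-\tfrac\epsilon2|e|^2_{V_j}\big)-\tfrac12|e-e_{k-1}|^2_{P_{k-1}},\qquad
\Phi_\ell=\max_{e\in\mathbb R^p}\phi_\ell(e).
\]
Note that $\Phi_0=0$. Put $P^{(\ell)}=P_{k-1}+\epsilon\sum_{j\le\ell}V_j$. The quadratic function $\phi_\ell(e)-e^\top r_\ell$ is at most $\Phi_{\ell-1}$ and has Hessian $-P^{(\ell)}$. Its maximizer $f_\ell$ is bounded and $\cG_\ell$-measurable. Completing the square gives
\[
\Phi_\ell\le\Phi_{\ell-1}+f_\ell^\top r_\ell+\tfrac12r_\ell^\top(P^{(\ell)})^{-1}r_\ell .
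\]
By \eqref{eq:mds} and the concavity of $\log\det$,
\[
E(\Phi_\ell-\Phi_{\ell-1})\le\tfrac12E\tr\{(P^{(\ell)})^{-1}V_\ell\}\le\frac1{2\epsilon}E\log\frac{\det P^{(\ell)}}{\det P^{(\ell-1)}} .
\]
Since $P^{(n_k)}\preceq P_k$, we obtain $E\Phi_{n_k}\le(2\epsilon)^{-1}E\log(\det P_k/\det P_{k-1})$. Summing \eqref{eq:step} over $k$ gives $\epsilon ER\le|e_0|^2+\epsilon^{-1}E\log\det P_K$. By Jensen's inequality, $E\log\det P_K\le p\log(1+C\bar\lambda)$.
\end{proof}

\begin{lem}\label{lem:conc}
For every block and every $u\in\mathbb R^{2p}$, $\Var(u^\top J_ku)\le C|u|^2E(u^\top J_ku)$.
\end{lem}

\begin{proof}
Put $y_{\ell i}=u^\top\Gamma_\ell\{X_i(t_\ell)-\bar X(t_\ell)\}$, $\sigma_\ell=\sum_i\omega_{\ell i}y_{\ell i}^2$ and $f=u^\top J_ku=\sum_\ell\sigma_\ell$. Let $f_{-i}$ be computed with subject $i$ deleted. Since $f_{-i}$ depends only on the other subjects, the Efron--Stein inequality gives $\Var f\le\sum_iE(f-f_{-i})^2$ \citep[Theorem~3.1]{boucheron2013}.

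Consider an event with $i_\ell\ne i$. The risk set contains a subject other than $i$, so $1-\omega_{\ell i}\ge c$. The variance $\sigma_\ell'$ after the deletion satisfies
\[
\sigma_\ell=(1-\omega_{\ell i})\sigma_\ell'+\frac{\omega_{\ell i}}{1-\omega_{\ell i}}\,y_{\ell i}^2 .
\]
Thus $|\sigma_\ell-\sigma_\ell'|\le C\omega_{\ell i}\psi_{\ell i}$, where $\psi_{\ell i}=\sigma_\ell+y_{\ell i}^2\le C|u|^2$. It follows that
\[
|f-f_{-i}|\le\sum_\ell1(i_\ell=i)\sigma_\ell+C\alpha_i,\qquad \alpha_i=\sum_\ell\omega_{\ell i}\psi_{\ell i}.
\]
Each subject fails at most once. The squares of the first terms therefore sum over $i$ to $\sum_\ell\sigma_\ell^2\le C|u|^2f$. For the same reason,
\[
E\Big(\sum_{j\ge\ell}\omega_{ji}\Bigm|\cG_\ell\Big)=E\Big\{\sum_{j\ge\ell}1(i_j=i)\Bigm|\cG_\ell\Big\}\le1.
\]
As $\omega_{\ell i}\psi_{\ell i}$ is $\cG_\ell$-measurable,
\[
E\alpha_i^2\le C|u|^2E\sum_\ell\omega_{\ell i}\psi_{\ell i}\sum_{j\ge\ell}\omega_{ji}\le C|u|^2E\alpha_i .
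\]
The result follows because $\sum_i\alpha_i=2f$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gen}}

Sums over $k$ in this proof run over the window. Put $W_+=\sum W_k$, $J_+=\sum J_k$, $A=\sum J_k(\beta_k^\circ)$ and $\tilde W=\sum\{W_k(\beta_k^\circ)+J_k(\beta_k^\circ)Le_k\}$. By \eqref{eq:inv} and \eqref{eq:update}, $T_K^{*w}(G)=\Psi(\tilde W,A)$. Lemma~\ref{lem:taylor} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:rem}
|\tilde W-W_+|\le CR,\qquad |u^\top(A-J_+)u|\le C|u|\,|u|_{J_+}R^{1/2}.
\end{equation}
By \eqref{eq:growth} and Lemma~\ref{lem:pilot}, $\underline\lambda\to\infty$ and $R=o_P(\underline\lambda^{1/2})$.

Take $u=\J^{-1/2}x$ with $|x|=1$, so that $|u|^2\le1/\underline\lambda$. The blocks are independent, so by Lemma~\ref{lem:conc} the variable $u^\top J_+u$ has mean one and variance at most $C/\underline\lambda$. By polarization, $\J^{-1/2}J_+\J^{-1/2}\to\Id$ in probability. The martingale differences $\J^{-1/2}\Gamma_\ell r_\ell$ are bounded by $C\underline\lambda^{-1/2}$. Hence \eqref{eq:mds} and the central limit theorem give $z=\J^{-1/2}W_+\Rightarrow N(0,\Id)$.

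By \eqref{eq:rem}, $\tilde z=\J^{-1/2}\tilde W=z+o_P(1)$ and $B=\J^{-1/2}A\J^{-1/2}=\Id+o_P(1)$. The nonrandom $2p\times p$ matrix $\Omega=\J^{1/2}L(L^\top\J L)^{-1/2}$ has orthonormal columns. With probability tending to one,
\begin{equation}\label{eq:quad}
T_K^{*w}(G)=\tilde z^\top B^{-1}\tilde z-\tilde z^\top\Omega(\Omega^\top B\Omega)^{-1}\Omega^\top\tilde z=z^\top(\Id-\Omega\Omega^\top)z+o_P(1).
\end{equation}
The matrix $\Id-\Omega\Omega^\top$ is a projection of rank $p$. Every subsequence has a further subsequence along which $\Omega$ converges, and along it the limit of \eqref{eq:quad} is $\chi^2_p$. \qed

\subsection{Identically Distributed Subjects}

Assume A1 and A2 from now on. The vectors $\xi_i=\int\Gamma(X_i-\bar x)\,dM_i$ are bounded, independent and identically distributed, with mean zero and covariance $\J_0$. The upper bound on the information loss in part (a) below is close to Proposition~1 of \citet{zeng2024}.

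\begin{lem}\label{lem:iid}
Let block $k$ have size $n\ge1$.
\begin{enumerate}
\item[(a)] $W_k$ and $\sum_i\xi_i-W_k$ are the terminal values of orthogonal martingales, and
\[
c\J_0\preceq\Var\Big(\sum_i\xi_i-W_k\Big)=n\J_0-EJ_k\preceq C\J_0,\qquad EJ_k\succeq c(n-1)\J_0 .
\]
\item[(b)] Let $q\ge2$. Then $\|U_k\|_q\le C_q\sqrt n$. Let $\varphi_n$ be a uniformly bounded predictable process and $\varphi$ a bounded function with $\sup_t\|\varphi_n(t)-\varphi(t)\|_q=O(n^{-1/2})$. Then
\[
\Big\|\sum_\ell\varphi_n(t_\ell)-n\int\varphi\,dF\Big\|_q=O(\sqrt n).
\]
The hypothesis holds for the weighted moments and central moments of the covariates in the risk set, multiplied by bounded functions of time.
\item[(c)] If $|U_k|\le cn$ and $|\I_k-n\I_0|\le cn$, then $\hat\beta_k$ exists, is unique, and satisfies $|\hat\beta_k-\beta_0|\le C|U_k|/n$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $W_k=\sum_i\int\Gamma(X_i-\bar X)\,dM_i$ and $\sum_i\xi_i-W_k=\sum_i\int\Gamma(\bar X-\bar x)\,dM_i$. These are orthogonal because $\sum_i\omega_i(X_i-\bar X)=0$. With $S^{(0)}=\sum_iY_ie^{X_i^\top\beta_0}$, their covariances are
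\[
EJ_k=\int\Gamma E(S^{(0)}V)\Gamma^\top d\Lambda
\quad\text{and}\quad
\int\Gamma E\{S^{(0)}(\bar X-\bar x)^{\otimes2}\}\Gamma^\top d\Lambda .
\]
Fix $t$ and condition on the risk set, of size $m\ge1$. Its members have independent, identically distributed covariates, and $cm\le S^{(0)}\le Cm$. Also
\[
S^{(0)}(\bar X-\bar x)^{\otimes2}=\Big\{\sum_iY_ie^{X_i^\top\beta_0}(X_i-\bar x)\Big\}^{\otimes2}\Big/S^{(0)} .
\]
The $m$ summands from the risk set have conditional mean zero and covariance between $cv$ and $Cv$. The conditional mean of the display therefore lies between $cv$ and $Cv$. Since $P(m\ge1)\ge P(T\ge\tau)$ and $c\,d\Lambda\le dF\le C\,d\Lambda$, the two-sided bound follows.

Next, $S^{(0)}V$ is at least $c$ times the unweighted centered sum of squares in the risk set. The latter has conditional mean $(m-1)\Cov\{X(t)\mid Y(t)=1\}\succeq c(m-1)v$. Since $(m-1)_+\ge Y_1\sum_{i\ge2}Y_i$, we have $E(m-1)_+\ge c(n-1)$. This gives the lower bound on $EJ_k$.

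(b) The bound on $U_k$ follows from \eqref{eq:mds} and Burkholder's inequality. The sum $\sum_\ell\varphi(t_\ell)=\sum_i\delta_i\varphi(T_i)$ has bounded independent terms with mean $\int\varphi\,dF$, so it deviates from its mean by $O(\sqrt n)$ in $L^q$. The sum $\sum_\ell(\varphi_n-\varphi)(t_\ell)$ is a martingale with quadratic variation at most $Cn$, plus a compensator bounded by $Cn\int|\varphi_n-\varphi|\,d\Lambda$. Both are $O(\sqrt n)$ in $L^q$, by the Burkholder--Davis--Gundy and Minkowski inequalities.

A weighted moment is a bounded ratio $\hat f/\hat g$ of averages of bounded independent variables. Their means are $f$ and $g$, with $g\ge c$ uniformly in $t$. The identity
\[
\hat f/\hat g-f/g=\{(\hat f-f)-(\hat f/\hat g)(\hat g-g)\}/g
\]
verifies the hypothesis, and it also holds for an empty risk set. Central moments are polynomials in such ratios.

(c) The function $\I_k(\beta)/n$ has a nonrandom Lipschitz constant. So $pl_k/n$ is strongly concave, with a fixed modulus, on a fixed ball around $\beta_0$. It is concave everywhere and has gradient $U_k/n$ at $\beta_0$. The claim follows when $c$ is small enough.
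\end{proof}

\subsection{Proof of Theorem~\ref{thm:iid}}

We use the notation of the proof of Theorem~\ref{thm:gen} with $w=K$.

(a) A block of size one contributes nothing, and at most $2(N-K)$ subjects lie in larger blocks. Thus $\bar\lambda\le C(N-K)$, while Lemma~\ref{lem:iid}(a) gives $\underline\lambda\ge c(N-K)$. Theorem~\ref{thm:gen} proves sufficiency. Suppose instead that $N-K\le m$ along a subsequence. With probability at least $P(T\ge\tau)^{2m}$, none of those subjects has an event. Then $A_K=0$ and $T_K^*(G)=0$, which rules out a $\chi^2_p$ limit.

(b) First treat the pooled data as one block. Lemma~\ref{lem:iid} gives $\hat\beta-\beta_0=O_P(N^{-1/2})$, $W=\sum_i\xi_i+O_P(1)$ and $J/N\to\J_0$ in probability. Apply Lemma~\ref{lem:taylor}, with the unit ball around $\beta_0$ in place of $\B$, and then \eqref{eq:inv}. This gives
\begin{equation}\label{eq:pooled}
T_{1:K}(G)=\Psi\Big(N^{-1/2}\sum_{i\le N}\xi_i,\ \J_0\Big)+o_P(1)\Rightarrow\chi^2_p .
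\end{equation}
Next apply Lemma~\ref{lem:iid} to each block. By independence of the blocks and $\sum_k\sqrt{n_k}\le\sqrt{NK}$,
\begin{equation}\label{eq:blocks}
W_+=\sum_{i\le N}\xi_i+O_P(\sqrt K),\qquad J_+=N\J_0+O_P(\sqrt{NK}).
\end{equation}
If $K/N\to0$, then \eqref{eq:rem}, \eqref{eq:blocks} and $R=O_P(\log N)$ show that $T_K^*(G)$ also has the expansion \eqref{eq:pooled}. This proves sufficiency.

For necessity, suppose that $T_K^*(G)-T_{1:K}(G)\to0$ in probability and that $K/N\ge c$ along a subsequence. By (a) and \eqref{eq:pooled}, $N-K\to\infty$. Pass to a further subsequence along which $\Omega$ converges and $\J/N\to\J_1$. By Lemma~\ref{lem:iid}(a), $\J_0-\J_1$ is positive definite.

Regard $W_+$ and $\sum_i\xi_i-W_+$ as orthogonal martingales in follow-up time. The predictable covariation $\langle W_+\rangle$ is the compensator of $J_+$, and the entries of their difference have variance $O(N-K)$. Hence $\J^{-1/2}\langle W_+\rangle\J^{-1/2}\to\Id$ in probability. By orthogonality and the law of large numbers,
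\[
N^{-1}\Big\langle\sum_i\xi_i-W_+\Big\rangle=N^{-1}\Big\langle\sum_i\xi_i\Big\rangle-N^{-1}\langle W_+\rangle\to\J_0-\J_1
\]
in probability. So $\J^{-1/2}W_+$ and $N^{-1/2}(\sum_i\xi_i-W_+)$ converge jointly to independent normal vectors $Z_1$ and $Z_2$, with $Z_2$ nondegenerate. By \eqref{eq:quad}, the limit of $T_K^*(G)$ is a function of $Z_1$. By \eqref{eq:pooled}, the limit of $T_{1:K}(G)$ is $\Psi(\J_1^{1/2}Z_1+Z_2,\J_0)$. Given $Z_1$, this is a nonconstant polynomial in $Z_2$ and has no atoms. The two limits therefore differ almost surely, which is a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:orig}}

Consider the sums in Lemma~\ref{lem:iid}(b) for which $\varphi_n$ is $1$, or an entry of $G_0$, $G_0\I_0G_0$, $V$ or $G_0V$, or a weighted third central moment. Let $\mathcal E$ be the event that, in every block, each of these sums is within $n^{3/5}$ of $n\int\varphi\,dF$ and $|U_k|\le n^{3/5}$. For large $q$, $P(\mathcal E^c)\le C_qKn^{-q/10}\to0$. In Steps 1 and 2 we work on $\mathcal E$, and every $O(\cdot)$ has a nonrandom constant that is uniform in $k\le K$. The derivatives of $U_k(\beta)$ and $Q^{(k)}(\beta)$ of each fixed order are $O(n)$, uniformly in $\beta$.

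\emph{Step 1: the points $\beta_k^\dagger$.} Put $\hat e_k=\hat\beta_k-\beta_0$ and $z_k=n^{-1/2}\I_0^{-1}U_k$. Lemma~\ref{lem:iid}(c) gives $\hat e_k=O(n^{-2/5})$. Expanding $U_k(\hat\beta_k)=0$ then gives $\sqrt n\,\hat e_k=z_k+O(n^{-3/10})$.

Put $\check e_k=\check\beta_k-\beta_0$ and $m_k=\{\sum_{j\le k}\I_j(\check\beta_j)\}^{-1}\sum_{j\le k}\I_j(\check\beta_j)\check e_j$, with $m_0=0$. We show by induction that $|\check e_k|\le n^{-1/3}$ for large $n$. Suppose that this holds before $k$. Then $m_{k-1}=O(n^{-1/3})$, and each information matrix in \eqref{eq:check} is $n\{\I_0+O(n^{-1/3})\}$. Hence
\[
\check e_k-m_{k-1}=k^{-1}\{\hat e_k-m_{k-1}+O(n^{-2/3})\}.
\]
In particular $\check e_k=O(n^{-1/3})$, so $\I_k(\check\beta_k)$ has the same form. It follows that
\[
m_k-m_{k-1}=k^{-2}\{\hat e_k-m_{k-1}+O(n^{-2/3})\}.
\]
These relations also hold at all earlier indices, with the same constants. The second has the solution
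\[
m_k=\frac{k+1}{k}\sum_{j\le k}\frac{\hat e_j+O(n^{-2/3})}{j(j+1)} .
\]
Substituting $m_{k-1}$ into the first gives
\[
\check e_k=\sum_{j<k}\frac{\hat e_j}{j(j+1)}+\frac{\hat e_k}k+O(n^{-2/3}).
\]
The weights sum to one, so $\check e_k=O(n^{-2/5})$, which closes the induction.

Define $\zeta_k=z_k$ for the CEE estimator and $\zeta_k=\sum_{j<k}z_j/\{j(j+1)\}+z_k/k$ for the CUEE estimator. In both cases $\zeta_k=O(n^{1/10})$, and $e_k^\dagger=\beta_k^\dagger-\beta_0$ satisfies $\sqrt n\,e_k^\dagger=\zeta_k+O(n^{-1/6})$. Therefore $n(e_k^\dagger)^{\otimes2}=\zeta_k^{\otimes2}+O(n^{-1/15})$.

\emph{Step 2: expansion of $Q_K$ and $H_K$.} The derivative of $V(\beta,t)$ in $\beta$ is the weighted third central moment. Taylor expansion at $\beta_0$ thus gives
\[
U_j(\beta_j^\dagger)+\I_j(\beta_j^\dagger)e_j^\dagger
=U_j+\tfrac n2\kappa\{(e_j^\dagger)^{\otimes2}\}+O(n^{-1/5})
=U_j+\tfrac12\kappa(\zeta_j^{\otimes2})+O(n^{-1/15}).
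\]
Put $\bar U_k=k^{-1}\sum_{j\le k}U_j$, $\Xi_k=k^{-1}\sum_{j\le k}\zeta_j^{\otimes2}$ and $\varepsilon_k=n^{-2/5}|\bar U_k|+n^{-1/15}$. The matrix inverted in \eqref{eq:tilde} is $nk\{\I_0+O(n^{-2/5})\}$. So $\tilde e_k=\tilde\beta_k-\beta_0$ satisfies
\[
n\tilde e_k=\I_0^{-1}\{\bar U_k+\tfrac12\kappa(\Xi_k)\}+O(\varepsilon_k),\qquad
|\tilde e_k|\le C(|\bar U_k|+n^{1/5})/n=O(n^{-2/5}).
\]
Since $\bar G_k-\mu=O(n^{-2/5})$, we have $H^{(k)}(\tilde\beta_k)=n\{\bar\Sigma+O(n^{-2/5})\}$. Thus $H_K/(nK)\to\bar\Sigma$ in probability.

The derivative of $Q^{(k)}$ at $\beta_0$ is $-nD+O(n^{3/5})$. Both $n^{3/5}|\tilde e_k|$ and $n|\tilde e_k|^2$ are $O(\varepsilon_k)$, so
\[
Q^{(k)}(\tilde\beta_k)=Q^{(k)}(\beta_0)-nD\tilde e_k+O(\varepsilon_k).
\]
With sums over block $k$, put
\[
S_k=\sum_\ell G_0(t_\ell)r_\ell=(-\mu,\Id)W_k,\qquad B_k=\frac1{n\nu}\Big\{\sum_\ell G_0(t_\ell)\Big\}U_k .
\]
Then $Q^{(k)}(\beta_0)=S_k-(\bar G_k-\mu)U_k=S_k-B_k+O(n^{-1/5})$. Moreover, $E|\bar U_k|\le C\sqrt{n/k}$, so $\sum_k\varepsilon_k=o_P(\sqrt{nK}+K)$. Writing $h_j=\sum_{k=j}^K1/k$, we obtain
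\begin{equation}\label{eq:Q}
Q_K=\sum_{j\le K}(S_j-h_jD\I_0^{-1}U_j)-\sum_{k\le K}B_k-\tfrac12D\I_0^{-1}\sum_{k\le K}\kappa(\Xi_k)+o_P(\sqrt{nK}+K).
\end{equation}

\emph{Step 3: the bias terms.} The $B_k$ are independent and identically distributed, with bounded second moments by Lemma~\ref{lem:iid}(b). The sum $\sum_\ell G_0(t_\ell)=\sum_i\delta_iG_0(T_i)$ has independent centered terms. By Lemma~\ref{lem:iid}(a), replacing $U_k$ by $\sum_iL^\top\xi_i$ changes $EB_k$ by $O(n^{-1/2})$. Hence
\[
EB_k=\nu^{-1}E\{\delta G_0(T)L^\top\xi\}+O(n^{-1/2})=-b+O(n^{-1/2}),
\]
and $-\sum_kB_k=Kb+o_P(\sqrt{nK}+K)$.

The second moments of the $\zeta_k$ are bounded, so $K^{-1}\sum_k\Xi_k=O_P(1)$. Suppose now that $K\to\infty$. For the CEE estimator, $Ez_k^{\otimes2}\to\I_0^{-1}$ and $E|\Xi_k-E\Xi_k|\le Ck^{-1/2}$. Therefore $K^{-1}\sum_k\Xi_k\to\I_0^{-1}$ in probability. For the CUEE estimator, put $\zeta_*=\sum_{j\le K}z_j/\{j(j+1)\}$. Then $\|\zeta_k-\zeta_*\|_2\le C/k$, and averaging twice gives $K^{-1}\sum_k\Xi_k=\zeta_*^{\otimes2}+o_P(1)$.

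\emph{Step 4: the normal limit.} Let $Z_*$ be the first sum in \eqref{eq:Q} divided by $\sqrt{nK}$. We have
\[
\sum_jh_j=K,\qquad \sum_jh_j^2=\sum_{k,k'\le K}\frac1{\max(k,k')}=2K-\sum_{k\le K}\frac1k .
\]
Both $Z_*$ and $\zeta_*$ are linear in the $W_j$. Replace each $W_j$ by the sum of the $\xi_i$ in its block. By Lemma~\ref{lem:iid}(a) and independence of the blocks, this changes $(Z_*,\zeta_*)$ by $O(n^{-1/2})$ in $L^2$. The result is a sum of independent centered vectors, each bounded by $Cn^{-1/2}$, because $h_j\le1+\log K$. The covariance of its first component is
\[
\Sigma+\frac1K\sum_j(h_j^2-2h_j)\,D\I_0^{-1}D^\top\to\Sigma-\eta D\I_0^{-1}D^\top .
\]
If $K\to\infty$, the covariance of its second component tends to
\[
\I_0^{-1}\sum_{j\ge1}\{j(j+1)\}^{-2}=(\pi^2/3-3)\I_0^{-1},
\]
and the cross covariance is $O(K^{-1/2}\log K)$. The Lindeberg--Feller theorem gives $Z_*\Rightarrow Z$, and $(Z_*,\zeta_*)\Rightarrow(Z,\zeta)$ when $K\to\infty$.

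If $a=0$, the bias terms are $O_P(K)=o_P(\sqrt{nK})$. If $a>0$, then $K\to\infty$. So \eqref{eq:Q} gives $Q_K/\sqrt{nK}\Rightarrow Z+\sqrt a\,\Delta$ for $a<\infty$, and $Q_K/K\Rightarrow\Delta$ for $a=\infty$. Together with the limit of $H_K/(nK)$, this proves the theorem. \qed

\subsection{Proofs of Corollary~\ref{cor:sharp} and Proposition~\ref{prop:km}}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
The variable $Z^\top\bar\Sigma^{-1}Z$ is a weighted sum of $p$ independent $\chi^2_1$ variables. Its first two moments match those of $\chi^2_p$ only if all the weights equal one, that is, only if $\Var Z=\bar\Sigma$. For $k=1$ and $k=2$ we have $\eta=1$ and $\eta=3/4$. The two resulting equations are equivalent to \eqref{eq:ident}, which proves (a). For (b), apply Theorem~\ref{thm:orig} along subsequences of an arbitrary sequence $k_n\le K$, and use the continuity of the limiting distribution function. Part (c) follows because $\Delta=b$ when $D=0$.
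\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:km}]
Consider a block of size $n$. Let $\hat G$ be its KM transformation, which is bounded and predictable. Let $\hat y(t)$ be the proportion at risk, and put $y_0=P(T\ge\tau)/2$. Outside an event of probability at most $\exp(-cn)$ we have $\hat y\ge y_0$ on $[0,\tau]$. For $n\ge2/y_0$, it then follows that
\[
-\log\hat S(t-)=\frac1n\sum_{t_\ell<t}\frac1{\max\{\hat y(t_\ell),y_0\}}+O(n^{-1}).
\]
Lemma~\ref{lem:iid}(b) gives $\sup_t\|\hat G(t)-G(t)\|_q\le C_qn^{-1/2}$, with small $n$ absorbed in the constant.

Consequently Lemma~\ref{lem:iid}(b) applies, with unchanged limits, to integrands containing $\hat G$ in place of $G$. By \eqref{eq:mds}, the substitution changes $W_k$ by a centered vector whose second moment is at most $Cn\int E|\hat G-G|^2d\Lambda=O(1)$. Thus \eqref{eq:pooled} and \eqref{eq:blocks} still hold. Lemmas~\ref{lem:taylor} and~\ref{lem:pilot} use nothing about $G$ beyond boundedness, so \eqref{eq:rem} holds as well. This proves sufficiency in Theorem~\ref{thm:iid}(b). In the proof of Theorem~\ref{thm:orig}, only the value of $EB_k$ can change. We still have $\sum_kB_k=O_P(K)$, which is negligible when $a=0$.
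\end{proof}

\end{document}
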